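\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{runin}{8pt}{8pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gr}{\operatorname{Gr}_{+++}}
\newcommand{\Teich}{\mathsf{Teich}_h}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\done}{\ $\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Collections of MBM walls and the topology\\[2mm]
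of the space of Ricci-flat metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
Let $M$ be a compact simple hyperk\"ahler manifold with $b_2\geq5$. Each component of its Teichm\"uller space of hyperk\"ahler metrics is obtained from a Grassmannian by deleting the walls of the MBM classes. We compute the integral homology and the cohomology ring of this space, and show that the homology is a finitely generated module over the monodromy group. Suppose now that $\dim_\R M\geq8$ and that $M$ has an MBM class, as all known examples do. We prove that an infinite wedge of $2$-spheres is a homotopy retract of the space of Ricci-flat metrics on $M$. Hence every higher homotopy group of that space has infinite rank. The same holds for metrics of non-negative scalar curvature and for complex structures of K\"ahler type. If there are no MBM classes, all these homotopy groups are finitely generated.
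\end{quote}

\tableofcontents

\section{Introduction}

Amerik and Verbitsky proved the following in \cite{AV-Teich} and \cite{AV-orbits}.

\begin{theorem}\label{AV}
Let $M$ be a simple hyperk\"ahler manifold with $b_2(M)\geq5$, and $R\subset H^2(M,\Z)$ the set of its primitive MBM classes. Let $\Gr$ be the space of positive $3$-planes in $H^2(M,\R)$, and $S_r\subset\Gr$ the set of planes orthogonal to $r$.

(i) The period map identifies the component $\Teich$ of the Teichm\"uller space of hyperk\"ahler metrics containing $M$ with $\Gr\setminus\bigcup_{r\in R}S_r$.

(ii) The set $R$ is a finite union of orbits of the monodromy group $\Gamma$.
\end{theorem}

Their motivation was the K\"ahler cone, whose faces lie in the orthogonal complements of MBM classes. The walls $S_r$ have codimension three, so they do not cut $\Gr$ into chambers as the MBM hyperplanes cut the positive cone. They create higher homotopy instead. In this paper we find out how much of it survives in the space of the metrics themselves, before any quotient is taken.

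Write $\Met$ for the space of Ricci-flat metrics of volume one on $M$, with the $C^\infty$-topology, and $\Met_0$ for the path component of the given hyperk\"ahler metric. A space $Y$ is a {\bf homotopy retract} of $X$ if there are maps $Y\to X\to Y$ whose composition is homotopic to the identity. Our main result is as follows.

\begin{theorem}\label{main}
Let $M$ be a simple hyperk\"ahler manifold with $b_2(M)\geq5$ and $\dim_\R M\geq8$.

(i) If $M$ has no MBM classes, all homotopy groups of $\Met_0$ are finitely generated.

(ii) If $M$ has an MBM class, a countably infinite wedge of $2$-spheres is a homotopy retract of $\Met_0$. For all $k\geq j\geq2$, the group $\pi_k(\Met_0)$ has a direct summand isomorphic to an infinite direct sum of copies of $\pi_k(S^j)$. In particular, it has infinite rank for every $k\geq2$.
\end{theorem}

Here MBM classes are taken in all of $H^2(M,\Z)$, regardless of their Hodge type. Every known deformation type contains a manifold with a divisorial contraction. So case (ii) applies to Hilbert schemes of $n\geq2$ points on a K3 surface, to generalized Kummer varieties, and to both examples of O'Grady.

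\begin{corollary}\label{others}
Let $M$ be as in Theorem \ref{main}. Statements (i) and (ii) also hold for the path component of the given structure in each of the following spaces:

(a) the space of all metrics on $M$ of non-negative scalar curvature;

(b) the space of all complex structures of K\"ahler type on $M$.
\end{corollary}

For comparison, the higher homotopy groups of the space of almost complex structures on $M$ are finitely generated. Thus in case (ii) the map from the space (b) to the space of almost complex structures has a kernel of infinite rank on every $\pi_k$, $k\geq2$.

\medskip

\noindent{\bf Idea of proof of Theorem \ref{main}:} The monodromy orbit of one wall contains infinitely many pairwise disjoint walls, and their linking spheres give a retract of $\Teich$. The obstruction to lifting such a sphere to $\Met_0$ lies, up to a finite extension, in the fundamental group of the diffeomorphism group. In high dimensions this group is finitely generated. We can therefore use finitely many of the spheres to cancel the obstructions of all the others.

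\medskip

The homology of $\Teich$ can be computed completely, and this works for K3 surfaces too. Call a subspace $\Lambda\subset H^2(M,\R)$ a {\bf flat} if it is negative definite and spanned by MBM classes; the zero subspace is allowed. Let $\mu$ be the M\"obius function of the set of flats, ordered by inclusion.

\begin{theorem}\label{homology}
Let $M$ be a simple hyperk\"ahler manifold with $b_2(M)\geq5$. The odd integral homology of $\Teich$ vanishes, and
\[
H_{2k}(\Teich,\Z)=\bigoplus_{\dim\Lambda=k}H_\Lambda,
\qquad H_\Lambda\cong\Z^{|\mu(0,\Lambda)|},
\]
where $\Lambda$ runs over the flats. The monodromy group permutes the summands with finitely many orbits. Consequently, the homotopy quotient of $\Teich$ by $\Gamma$ has finitely generated homology in every degree.
\end{theorem}

Theorem \ref{general} gives explicit cycles and the cohomology ring, for any locally finite collection of walls.

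\medskip

The topology of $\Teich$ has been studied mostly for K3 surfaces, in connection with the Nielsen realization problem (\cite{Gi}, \cite{GKT}, \cite{BK}). The closest work is due to Baraglia \cite{Ba}. He uses the linking spheres of the walls to show that the fundamental group of the diffeomorphism group of a K3 surface has infinite rank. We use the same spheres, but in our dimensions the finiteness theorem of Bustamante, Krannich and Kupers \cite{BKK} forces the infinite generation into the space of metrics. For general $M$, Looijenga \cite{Lo} constructs a family of Einstein manifolds over $\Teich$ and notes that the linking spheres are non-trivial in $\pi_2(\Teich)$.

The tools of Section \ref{walls} are classical for finite arrangements in a vector space: deletion and restriction, broken circuits, and products of nested spheres (\cite{GM}, \cite{OT}, \cite{Mo}). We adapt them to an infinite collection in $\Gr$.

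\begin{remark}
Our results are topological. They do not settle the larger questions suggested by \cite{AV-orbits}, such as the cone conjecture for arbitrary Calabi--Yau manifolds. We also do not prove that a hyperk\"ahler manifold of unknown deformation type has an MBM class.
\end{remark}

\section{Collections of walls in the positive Grassmannian}\label{walls}

Let $(V,q)$ be a real quadratic space of signature $(3,m)$, and $\Gr$ the space of its positive $3$-planes. We begin with coordinates in which all walls are affine.

Fix an orthogonal decomposition $V=V_+\oplus V_-$ into definite subspaces and a basis $e_1,e_2,e_3$ of $V_+$. A positive $3$-plane is the graph of a unique $A\in\A:=\Hom(V_+,V_-)$ of operator norm less than one. So $\Gr$ is a convex open subset of $\A$. For $v\in V$, put
\[
\ell_v(A)=\big(q(v,e_i+Ae_i)\big)_{i=1,2,3}\in\R^3.
\]
This is linear in $v$ and affine in $A$, and $S_v=\Gr\cap\ell_v^{-1}(0)$.

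\begin{lemma}\label{clean}
Let $B\subset V$ span a subspace $\Lambda$. The walls $S_r$, $r\in B$, have a common point if and only if $\Lambda$ is negative definite. In this case the affine map $\ell:\A\to\Hom(\Lambda,\R^3)$ is surjective.
\end{lemma}

\noindent{\bf Proof:} The orthogonal complement of a positive $3$-plane is negative definite. Conversely, the orthogonal complement of a negative definite subspace contains a positive $3$-plane. If $\Lambda$ is negative definite, then $\Lambda\cap V_+=0$, so $\Lambda$ projects injectively to $V_-$. Hence $V_-\to\Lambda^*$ is surjective. The linear part of $\ell$ is the sum of three copies of this map. \done

Let $P$ be a set of pairwise non-proportional negative vectors whose walls form a locally finite collection in $\Gr$. Put
\[
T=\Gr\setminus\bigcup_{r\in P}S_r.
\]
The walls have codimension three, so $T$ is connected and simply connected. For $r\in P$, let $x_r\in H^2(T,\Z)$ be the pullback under $\ell_r$ of the standard generator of $H^2(\R^3\setminus0,\Z)$.

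As before, a flat is a negative definite subspace spanned by elements of $P$. By Lemma \ref{clean} and local finiteness, each flat contains finitely many elements of $P$. Fix a total order on $P$.

\begin{definition}
A subset $B=\{r_1<\dots<r_k\}$ of $P$ is {\bf admissible} if it is a basis of a flat and, for every $j$, the vector $r_j$ is the least element of $P\cap\langle r_j,\dots,r_k\rangle$. We write $x_B=x_{r_1}\cdots x_{r_k}$.
\end{definition}

The admissible bases of a flat $\Lambda$ are the bases of $P\cap\Lambda$ containing no broken circuit. By the theorems of Whitney and Rota (see \cite[Chapters 2 and 3]{OT}), their number is
\begin{equation}\label{whitney}
|\mu(0,\Lambda)|=\sum_{B\subset P,\ \langle B\rangle=\Lambda}(-1)^{|B|-\dim\Lambda}.
\end{equation}

\begin{theorem}\label{general}
(i) The odd integral homology of $T$ vanishes. The group $H_{2k}(T,\Z)$ is free, with a basis $t_B$ indexed by the admissible sets of cardinality $k$. Each $t_B$ is represented by a map $(S^2)^k\to T$, and
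\[
\langle x_{B'},t_B\rangle=\delta_{BB'}
\]
for admissible $B,B'$. Hence $H^{2k}(T,\Z)=\prod_B\Z\,x_B$.

(ii) The subring of $H^*(T,\Z)$ generated by the $x_r$ is defined by the following relations:
\begin{itemize}
\item[(a)] $x_r^2=0$;
\item[(b)] $x_{s_1}\cdots x_{s_k}=0$, whenever $\langle s_1,\dots,s_k\rangle$ is not negative definite;
\item[(c)] $\sum_{a=0}^k\sgn(c_a)\prod_{b\neq a}x_{s_b}=0$, whenever $\sum_{a=0}^kc_as_a=0$ is a minimal linear dependence among elements of $P$ lying in one flat.
\end{itemize}
\end{theorem}

We first count ranks for finite collections. The induction needs a slightly more general setting, stable under restriction to a wall.

\begin{proposition}\label{count}
Let $U$ be a non-empty convex open subset of a real affine space $\A$. Let $E$ be a vector space, and $v\mapsto\ell_v$ a linear map from $E$ to the affine maps $\A\to\R^3$. Let $Q$ be a finite family of non-zero vectors of $E$, with repetitions allowed. Call a subfamily $B$ central if the $\ell_r$, $r\in B$, have a common zero in $U$. Assume that $\A\to\Hom(\langle B\rangle,\R^3)$ is surjective for every central $B$.

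Then $N=U\setminus\bigcup_{r\in Q}\ell_r^{-1}(0)$ has no odd integral homology, and $H_{2k}(N,\Z)$ is free of rank
\[
\beta_k(Q)=\sum_{B\text{ central},\ \dim\langle B\rangle=k}(-1)^{|B|-k}.
\]
\end{proposition}

\noindent{\bf Proof:} We use induction on $|Q|$, the empty family being clear. Choose $r\in Q$. Let $Q'$ be the family with $r$ removed, and $N'$ its complement.

If $\ell_r$ has no zero in $U$, then $N=N'$ and $\beta_k(Q)=\beta_k(Q')$. The same is true if $r$ is proportional to a member $s$ of $Q'$. Indeed, the terms containing $r$ then cancel in pairs, by adding or removing $s$.

In the remaining case put
\[
\A''=\ell_r^{-1}(0),\qquad U''=U\cap\A'',\qquad E''=E/\langle r\rangle,
\]
and let $Q''$ be the image of $Q'$ in $E''$. Its members are non-zero. A subfamily of $Q''$ is central exactly when the corresponding subfamily of $Q'$, together with $r$, is central. Hence $Q''$ satisfies the surjectivity assumption, and
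\[
\beta_k(Q)=\beta_k(Q')+\beta_{k-1}(Q'').
\]
The complement $N''$ of $Q''$ in $U''$ is a closed submanifold of $N'$ with trivial normal bundle of rank three, and $N=N'\setminus N''$. The Thom isomorphism gives an exact sequence
\[
H_{j+1}(N')\to H_{j-2}(N'')\to H_j(N)\to H_j(N')\to H_{j-3}(N'').
\]
For odd $j$, both neighbours of $H_j(N)$ vanish by induction. For even $j$, the two outer terms vanish. The assertion follows. \done

\noindent{\bf Proof of Theorem \ref{general}:}

{\bf Step 1: the cycles.} Let $B=\{r_1<\dots<r_k\}$ be admissible. Put $\Lambda_j=\langle r_j,\dots,r_k\rangle$, $\Lambda=\Lambda_1$ and $\Lambda_{k+1}=0$. By Lemma \ref{clean}, a wall $S_r$ with $r\notin\Lambda$ meets $S_\Lambda:=\bigcap_jS_{r_j}$ in codimension three or not at all. So a dense set of points of $S_\Lambda$ lies on no such wall. Choose one of them, $p$.

By the same lemma there is an affine map $\sigma:(\R^3)^k\to\A$ with
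\[
\sigma(0)=p,\qquad\ell_{r_j}(\sigma(y_1,\dots,y_k))=y_j.
\]
Restrict $\sigma$ to the product of spheres $|y_j|=\varepsilon^j$, for small $\varepsilon>0$. Denote by $u_1,\dots,u_k$ the standard generators of the second cohomology of this product.

For $r\in P\cap\Lambda$, let $j(r)$ be the index $j$ with $r\in\Lambda_j\setminus\Lambda_{j+1}$. Let $c(r)\neq0$ be the coefficient of $r_{j(r)}$ in the expansion of $r$. On the product of spheres,
\[
\ell_r\circ\sigma=c(r)\,y_{j(r)}+O(\varepsilon^{j(r)+1}).
\]
Thus $\ell_r\circ\sigma$ has no zeros there, and is homotopic to $c(r)y_{j(r)}$ as a map to $\R^3\setminus0$. Moreover, the image of the product lies in a ball in $\Gr$ around $p$ which misses all walls with $r\notin\Lambda$. We obtain a map $\sigma:(S^2)^k\to T$ satisfying
\begin{equation}\label{pullback}
\sigma^*x_r=
\begin{cases}
\sgn(c(r))\,u_{j(r)},&r\in\Lambda,\\
0,&r\notin\Lambda.
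\end{cases}
\end{equation}
Let $t_B$ be its homology class.

{\bf Step 2: the pairing.} Formula \eqref{pullback} gives $\langle x_B,t_B\rangle=1$. Suppose that $B'$ is admissible of cardinality $k$ and $\langle x_{B'},t_B\rangle\neq0$. Then $B'\subset\Lambda$, and we can number its elements $s_1,\dots,s_k$ so that $j(s_i)=i$. It follows that $\langle s_i,\dots,s_k\rangle=\Lambda_i$ for all $i$.

By admissibility, the least element of $B'$ is the least element of $P\cap\Lambda_1$, which is $r_1$. Since $j(r_1)=1$, we get $s_1=r_1$. Removing this element from $B$ and $B'$ leaves two admissible bases of $\Lambda_2$. Repeating the argument gives $B'=B$.

{\bf Step 3: the cycles form a basis.} Exhaust $\Gr$ by an increasing sequence of relatively compact convex open sets $U_\nu$. In Step 1, place the cycle $t_B$ inside the first $U_\nu$ which meets $S_\Lambda$.

Only finitely many walls meet a given $U_\nu$, and Proposition \ref{count} applies to them by Lemma \ref{clean}. Group the central subfamilies by their spans and use \eqref{whitney}. We find that $H_{2k}(T\cap U_\nu,\Z)$ is free, of rank equal to the number of admissible $k$-element sets $B$ with $S_{\langle B\rangle}\cap U_\nu\neq\emptyset$. By Step 2, the corresponding $t_B$ are a basis of a direct summand of this same rank, hence of the whole group. Passing to the direct limit proves (i).

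{\bf Step 4: the relations.} By (i), a class of degree $2k$ vanishes if it vanishes on every $t_B$ with $|B|=k$. Relations (a) and (b) follow from \eqref{pullback}.

Consider (c), and suppose that one of its terms is non-zero on $t_B$. Then $k$ of the vectors $s_a$ lie in $\Lambda$ and have distinct indices $j(s_a)$. The remaining vector lies in $\Lambda$ too, since all $c_a$ are non-zero. So exactly one index occurs twice among $j(s_0),\dots,j(s_k)$. Reducing the linear dependence modulo $\Lambda_2$, we see that this index is $1$. If it occurs for $s_a$ and $s_b$, then
\[
c_a\,c(s_a)+c_b\,c(s_b)=0.
\]
By \eqref{pullback}, the two terms omitting $s_a$ and $s_b$ cancel. All other terms contain $u_1^2=0$. This proves (c).

It remains to see that the relations reduce every monomial to admissible ones. By (a) and (b) we may assume that the monomial is square-free and that its vectors lie in a flat. If they are linearly dependent, the monomial vanishes: multiply (c) by one of its variables and use (a). If they are independent but not admissible, they contain a minimal dependent set with its least element removed. Relation (c) then expresses the monomial through monomials in which one vector is replaced by a smaller vector of the same flat. This process terminates, since the flat contains finitely many elements of $P$. The admissible monomials are linearly independent by (i), which proves (ii). \done

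\begin{corollary}\label{disjoint}
Suppose that the walls $S_r$, $r\in P$, are pairwise disjoint. Then their linking spheres define a homotopy equivalence $\bigvee_{r\in P}S^2\to T$.
\end{corollary}

\noindent{\bf Proof:} There are no flats of dimension greater than one, and $t_{\{r\}}$ is the class of a linking sphere of $S_r$. So the map is a homology isomorphism between simply connected spaces, and Whitehead's theorem applies. \done

Every non-empty collection of rational walls invariant under an arithmetic group contains an infinite subcollection of this kind.

\begin{lemma}\label{sequence}
Let $V=V_\Z\otimes\R$ for an integral lattice $V_\Z$ of signature $(3,m)$, $m\geq2$. Let $\Gamma\subset O(V_\Z)$ be a subgroup of finite index, and $r\in V_\Z$ a negative vector. Then $\Gamma r$ contains an infinite sequence $r_1,r_2,\dots$ whose walls are pairwise disjoint.
\end{lemma}

\noindent{\bf Proof:} By Borel's density theorem, the Zariski closure of $\Gamma$ contains $SO(V\otimes\C)$. Hence $\Gamma r$ is Zariski dense in the affine quadric $q(v,v)=q(r,r)$. This quadric is irreducible and lies in no affine hyperplane.

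Given $r_1,\dots,r_i$, we can therefore choose $r_{i+1}\in\Gamma r$ outside the finitely many hyperplanes
\[
q(v,r_j)=c,\qquad j\leq i,\quad c\in\Z,\quad|c|\leq|q(r,r)|.
\]
Any two of the resulting vectors have negative Gram determinant. They span an indefinite plane, so their walls are disjoint by Lemma \ref{clean}. \done

\section{Teichm\"uller space and the space of Ricci-flat metrics}

\subsection{Hyperk\"ahler manifolds, monodromy and MBM classes}

We collect the facts that will be used; see \cite{AV-orbits} for a fuller account.

\begin{definition}
A {\bf simple hyperk\"ahler manifold} is a compact simply connected Riemannian manifold $M$ of dimension $4n$ with holonomy $Sp(n)$.
\end{definition}

The space $V=H^2(M,\R)$ carries the Beauville--Bogomolov--Fujiki form $q$. It is integral, has signature $(3,b_2-3)$, and satisfies Fujiki's formula
\begin{equation}\label{fujiki}
\int_M\eta^{2n}=c\,q(\eta,\eta)^n,\qquad c>0.
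\end{equation}
The classes of the parallel $2$-forms of a hyperk\"ahler metric $g$ span a positive $3$-plane $\Per(g)\in\Gr$, the {\bf period} of $g$.

Denote by $\Diff_0$ the identity component of the diffeomorphism group of $M$. The space $\Teich$ is the component, containing the given metric, of the quotient of the space of volume one hyperk\"ahler metrics by $\Diff_0$. The diffeomorphisms preserving the deformation class of a compatible complex structure act on $V$ through the {\bf monodromy group} $\Gamma$. It has finite index in $O(H^2(M,\Z),q)$ (\cite{Ve}, \cite{Lo}).

\begin{definition}
A negative class $r\in H^2(M,\Z)$ is {\bf MBM} if, on a deformation of $M$ whose rational Picard group is spanned by $r$, a non-zero multiple of $r$ is the class of a curve \cite{AV-MBM}. Here $q$ is used to identify rational homology with cohomology.
\end{definition}

From now on $b_2(M)\geq5$. Let $P$ contain one vector from each pair $\pm r$ of primitive MBM classes. By Theorem \ref{AV}(ii), their squares are bounded in absolute value by a constant $C$. The vectors $v$ with $|q(v,v)|\leq C$ which are orthogonal to some plane from a compact subset of $\Gr$ form a bounded set. So the walls are locally finite, and Section \ref{walls} applies with $T=\Teich$.

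\subsection{Homology of the Teichm\"uller space}

\noindent{\bf Proof of Theorem \ref{homology}:} For a flat $\Lambda$ of dimension $k$, let $H_\Lambda$ be spanned by the $t_B$ with $\langle B\rangle=\Lambda$. The decomposition and the ranks follow from Theorem \ref{general} and \eqref{whitney}.

By \eqref{pullback} and the duality in Theorem \ref{general}(i), $H_\Lambda$ is the annihilator of all products $x_{s_1}\cdots x_{s_k}$ in which some $s_a$ lies outside $\Lambda$. The class $x_r$ is the restriction of a generator of $H^2(\Gr\setminus S_r,\Z)=\Z$, so $\Gamma$ permutes these classes up to sign. Therefore $\gamma H_\Lambda=H_{\gamma\Lambda}$ for $\gamma\in\Gamma$.

Each flat has a basis in $P$. By the Cauchy--Schwarz inequality, the entries of its Gram matrix are integers of absolute value at most $C$. The integral tuples with a given non-degenerate Gram matrix form finitely many $\Gamma$-orbits. Indeed, by Witt's theorem they are the integral points of one closed orbit of the orthogonal group, and the finiteness theorem of Borel and Harish-Chandra \cite{BHC} applies. So there are finitely many orbits of flats.

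Let $\Gamma_\Lambda$ be the stabilizer of $\Lambda$. Shapiro's lemma gives
\[
H_j\big(\Gamma,H_{2k}(\Teich,\Z)\big)=\bigoplus_\Lambda H_j(\Gamma_\Lambda,H_\Lambda),
\]
with one term for each orbit of flats of dimension $k$. The group $\Gamma_\Lambda$ is arithmetic in $O(\Lambda)\times O(\Lambda^\perp)$, so these terms are finitely generated \cite{BS}. The last assertion of the theorem now follows from the spectral sequence of the homotopy quotient. \done

\begin{remark}
By Zaslavsky's formula \cite{OT}, the sum of the ranks of the $H_{\Lambda'}$, over all flats $\Lambda'\subset\Lambda$, is the number of chambers cut out in $\Lambda$ by the hyperplanes $r^\perp$, $r\in P\cap\Lambda$. This is also the number of chambers into which the MBM hyperplanes divide the positive cone of a deformation of $M$ with Picard group $\Lambda\cap H^2(M,\Z)$.
\end{remark}

\subsection{The space of Ricci-flat metrics}

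In the rest of the paper $\dim_\R M=4n\geq8$. The next lemma is well known; we include the argument.

\begin{lemma}\label{scalar}
Every metric $g$ of non-negative scalar curvature on $M$ has holonomy $Sp(n)$. In particular, $\Teich=\Met_0/\Diff_0$.
\end{lemma}

\noindent{\bf Proof:} The manifold $M$ is spin and $\widehat A(M)=n+1$. By the Lichnerowicz formula, $g$ has at least $n+1$ independent parallel spinors.

Let $M=\prod M_i$ be the de Rham decomposition of $g$. The $\widehat A$-genus is multiplicative, so each factor has dimension divisible by four. The polynomial \eqref{fujiki} is then a product of polynomials of positive degree, one on each summand $H^2(M_i,\R)$ of $V$. Since $q$ is irreducible and non-degenerate, there is only one factor.

By Wang's classification \cite{Wa}, the holonomy is $SU(2n)$, $Sp(n)$ or $Spin(7)$. The numbers of independent parallel spinors are $2$, $n+1$ and $1$, respectively. As $n\geq2$, only $Sp(n)$ is possible. \done

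\begin{lemma}\label{bundle}
The map $\Per:\Met_0\to\Teich$ is a locally trivial fibration. Its fibre is $\Diff_0/F$ for a finite subgroup $F\subset\Diff_0$.
\end{lemma}

\noindent{\bf Proof:} Let $g\in\Met_0$. Its isometry group is finite by Bochner's theorem; let $F$ be the intersection of this group with $\Diff_0$. Let $\Sigma$ be the intersection of $\Met$ with a small Ebin slice through $g$. By the slice theorem, $(\Diff_0\times\Sigma)/F$ maps homeomorphically onto an open subset of $\Met$.

We use the local deformation theory of Ricci-flat K\"ahler metrics (\cite[Chapter 12]{Be}; see also \cite{Lo}). Deformations of $g$ are unobstructed, so $\Sigma$ is a manifold near $g$. The derivative of $\Per$ identifies $T_g\Sigma$ with $\Hom(W,W^\perp)$, where $W=\Per(g)$. After shrinking $\Sigma$, the period map therefore identifies it with an open set $O\subset\Teich$.

The group $F$ acts trivially on cohomology, hence on $\Sigma$. By Theorem \ref{AV}(i), the fibres of $\Per$ are the $\Diff_0$-orbits. Thus $\Per^{-1}(O)=(\Diff_0/F)\times O$. \done

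The following result is the reason for the restriction on the dimension. It fails for K3 surfaces, by \cite{Ba}.

\begin{theorem}\label{BKK}
(Bustamante, Krannich and Kupers, \cite{BKK}) Let $X$ be a closed connected smooth manifold of even dimension at least six, with finite fundamental group. Then all homotopy groups of the diffeomorphism group of $X$ are finitely generated.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}:} The fibre $\Phi=\Diff_0/F$ is finitely covered by $\Diff_0$. By Theorem \ref{BKK}, its homotopy groups are finitely generated. Moreover, $\pi_1(\Phi)$ contains the abelian group $\pi_1(\Diff_0)$ with finite index, so every subgroup of $\pi_1(\Phi)$ is finitely generated.

If there are no MBM classes, then $\Teich=\Gr$ is contractible and $\Met_0\simeq\Phi$. This proves (i).

Suppose that there is an MBM class. Lemma \ref{sequence} gives primitive MBM classes $r_1,r_2,\dots$ with pairwise disjoint walls. Let
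\[
m_i\in\pi_2(\Teich)=H_2(\Teich,\Z)
\]
be the class of a small sphere linking $S_{r_i}$ at a point which lies on no other wall. Lemma \ref{bundle} gives an exact sequence
\[
\pi_2(\Met_0)\longrightarrow\pi_2(\Teich)\stackrel{\partial}{\longrightarrow}\pi_1(\Phi).
\]
The elements $\partial m_i$ generate an abelian subgroup of $\pi_1(\Phi)$, which is finitely generated. So it is generated by $\partial m_1,\dots,\partial m_a$ for some $a$. For each $i>a$, choose integers $c_{ij}$ such that
\[
m_i':=m_i-\sum_{j\leq a}c_{ij}m_j\in\ker\partial.
\]
Each $m_i'$ lifts to a based sphere in $\Met_0$. Together these spheres define a map
\[
f:\bigvee_{i>a}S^2\longrightarrow\Met_0.
\]

Now put back all walls except the $S_{r_i}$ with $i>a$. That is, consider the inclusion
\[
\iota:\Teich\hookrightarrow T':=\Gr\setminus\bigcup_{i>a}S_{r_i}.
\]
For $j\leq a$, the sphere $m_j$ bounds a ball in $T'$. Hence $\iota_*m_i'=\iota_*m_i$ is the linking sphere of $S_{r_i}$ in $T'$. By Corollary \ref{disjoint}, the composition $\iota\circ\Per\circ f$ is a homotopy equivalence. So the wedge is a homotopy retract of $\Met_0$.

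It follows that $\pi_k$ of the wedge is a direct summand of $\pi_k(\Met_0)$ for $k\geq2$. Apply Hilton's theorem \cite{Hi} to the finite subwedges and pass to the direct limit. The group $\pi_k$ of the wedge is a direct sum of groups $\pi_k(S^{w+1})$, one for each basic Whitehead product of weight $w\geq1$. There are infinitely many basic products of each weight. Taking $w=j-1$ completes the proof of (ii). \done

\subsection{Scalar curvature and complex structures}

\noindent{\bf Proof of Corollary \ref{others}:} By Lemma \ref{scalar}, the space in (a) is $\Met\times\R_{>0}$, so (a) follows from Theorem \ref{main}.

For (b), let $\Comp_0$ be the path component of a complex structure induced by the given hyperk\"ahler metric. Let $\mathcal K$ be the space of pairs $(I,\eta)$, where $I\in\Comp_0$ and $\eta$ is a K\"ahler class of $I$. By Kodaira--Spencer stability, $\mathcal K$ is open in the vector bundle over $\Comp_0$ with fibres $H^{1,1}_I(M,\R)$. Its fibres are non-empty and convex. The base is metrizable, so a partition of unity gives a section of $\mathcal K$. Linear contraction onto this section shows that $\mathcal K\simeq\Comp_0$.

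By Yau's theorem, a pair $(I,\eta)$ determines a unique Ricci-flat K\"ahler metric. This metric depends continuously on the pair, by the implicit function theorem. We obtain a homeomorphism of $\mathcal K$ with $\R_{>0}\times\mathcal S$, where $\mathcal S$ is the space of pairs $(g,I)$ with $g\in\Met_0$ and $I$ a complex structure for which $g$ is K\"ahler. The path components match because $\mathcal K$ and $\mathcal S$ are both path connected.

Finally, $\mathcal S$ is the sphere bundle of the pullback under $\Per$ of the tautological rank three bundle on $\Gr$. Since $\Gr$ is contractible, this bundle is trivial. Therefore
\[
\Comp_0\simeq S^2\times\Met_0,
\]
and (b) follows from Theorem \ref{main}. \done

\end{document}
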